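\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{definition}[1][Definition]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\numberwithin{equation}{section}

\newcommand{\Prob}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Half}{{\mathbb H}}
\newcommand{\strip}{{\mathbb S}}
\newcommand{\conf}{{\mathcal C}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\p}{\partial}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\cent}{{\bf c}}
\newcommand{\sle}{SLE_\kappa}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

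\title{On the analyticity of the law of multiple Schramm-Loewner evolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the law of single and multiple $\sle$ is analytic in $\kappa<4$: the probability of avoiding an arbitrary hull is jointly real analytic in $\kappa$, in the marked points, and in quasiconformal deformations of the hull. The radius of convergence in $\kappa$ is bounded below independently of the hull. For $4<\kappa<8$ we prove analyticity of the exit distribution of $\sle$ from an arbitrary simply connected domain.
\end{abstract}

\section{Introduction}

The Schramm-Loewner evolutions $\sle$ \cite{Schramm} form a one-parameter family of laws on curves joining two boundary points of a simply connected domain. For $\kappa\le4$, weighting independent curves by a Brownian loop term gives a measure on $n$-tuples of disjoint curves \cite{KL,Stat}. Its total mass, the partition function, is defined by an expectation, so any regularity has to be proved. Jahangoshahi and Lawler \cite{JL} differentiated under this expectation and showed that for $\kappa<4$ the partition function is $C^2$ in the marked points.

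The total mass is by now well understood. Smoothness in the marked points follows from H\"ormander's theorem \cite{Dub,PW,KV}. Feng, Liu, Peltola and Wu \cite{FLPW} used Coulomb gas integrals to show that it is real analytic in $\kappa\in(0,8)$. These arguments apply to functions of finitely many points, where a differential equation or an integral formula is available.

Conformal field theory expects more. There the whole model is treated as an analytic function of $\kappa$ and is continued to complex values; see, for example, \cite{JW}. For $\kappa\le4$ the law of the curves is determined by the probabilities of avoiding hulls, which play the role of its distribution function. These depend on infinitely many parameters, and in general no formula for them is known. The laws for different $\kappa$ are also mutually singular, so there is no density to differentiate. As far as we know, only continuity in $\kappa$ has been proved for the law itself \cite{JRW,KS,FTY}. The situation is similar for changes of the conformal structure. The first variation of the driving function of a fixed curve is computed in \cite{SW,HJ}, but a quasiconformal image of $\sle$ is in general singular with respect to $\sle$.

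We show that the law is nevertheless analytic in all of these parameters. For $\kappa<4$, the mass of the $n$-tuples that avoid a hull is jointly real analytic in $\kappa$ and in the Beltrami coefficient of a deformation (Theorem \ref{main1}). No regularity of the hull or of the deformation is assumed. For $4<\kappa<8$, the same holds for the exit distribution of one curve from a simply connected domain, with bounds that do not depend on the domain (Theorem \ref{main2}). Neither statement extends across the endpoints $\kappa=4,8$. We do not treat obstacles that are disconnected from the boundary, or several curves when $\kappa>4$.

The main step is a coupling. We steer $\sle$ by a Girsanov drift and a time change so that its Loewner flow stays quasiconformally conjugate to that of $SLE_{\kappa_0}$ on the obstacle, with small dilatation, for all time. Near the tip only two modes need to be controlled, a translation and a change of clock. What remains is absorbed into the Beltrami coefficient of the conjugacy, and monotonicity of harmonic measure bounds the amount absorbed at any one point. The construction is holomorphic in the parameters. Running it for $m$ units of conformal time costs $e^{Cm}$ and decides the event up to an error $e^{-cm}$. Analyticity then follows as in Bernstein's theorem on approximation by polynomials. The idea of controlling finitely many unstable modes by a Girsanov drift comes from asymptotic coupling for stochastic PDEs \cite{Hairer,Mattingly}.

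The rest of the introduction gives examples. Section \ref{defs} contains the definitions and the theorems, and derives the theorems from two lemmas. The first lemma, an estimate for $\sle$, is proved in Section \ref{estsec}. The second, the coupling, is proved in Section \ref{couplesec}.

\subsection{Examples}

\begin{itemize}
\item \textbf{Avoiding a hull.} Let $\gamma$ be $\sle$ from $0$ to $\infty$ in the upper half-plane $\Half$. Let $A$ be a hull and $\Phi_A:\Half\setminus A\to\Half$ the conformal map with $\Phi_A(z)\sim z$ at infinity. At $\kappa=8/3$ we have $\Prob\{\gamma\cap A=\emptyset\}=\Phi_A'(0)^{5/8}$ \cite{LSW}. For other $\kappa$ the probability involves the Brownian loops that meet both $\gamma$ and $A$, and so it depends on the entire shape of $A$. By Theorem \ref{main1}, its Taylor series at $\kappa=8/3$ converges and determines it for every $\kappa<4$.

\item \textbf{Hitting an interval.} Let $a=2/\kappa$ and $x>1$. For $4<\kappa<8$ \cite{RS,Book},
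\[
\Prob\{\gamma\cap[1,x]\ne\emptyset\}=\frac{\Gamma(2a)}{\Gamma(4a-1)\Gamma(1-2a)}\int_{1/x}^1u^{-2a}(1-u)^{4a-2}\,du .
\]
This is the simplest case of Theorem \ref{main2}. The probability equals $0$ for $\kappa\le4$ and $1$ for $\kappa\ge8$. Hence it is not analytic at $4$ or at $8$.
\end{itemize}

\section{Definitions and Preliminaries}\label{defs}

Put $a=2/\kappa$ and $b=(3a-1)/2$. We parametrize $\sle$ so that
\[
\p_tg_t(z)=\frac a{Z_t(z)},\qquad Z_t(z)=g_t(z)-U_t,
\]
where $U$ is a standard Brownian motion with filtration $\F_t$. The letters $c,C$ denote positive constants that may change from line to line, and $B(z,r)$ is an open disk.

For $\mu\in L^\infty(\C)$ with $\|\mu\|_\infty<1$, let $f^\mu$ be the quasiconformal map with $f_{\bar z}=\mu f_z$ that fixes $0,1,\infty$. If $\|\mu\|_\infty\le1/11$, then $f=f^\mu$ and its inverse satisfy \cite[Chapter 3]{AIM}
\begin{equation}\label{qs}
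c\,r^{6/5}\le\frac{|f(z)-f(x)|}{|f(w)-f(x)|}\le C\,r^{5/6}
\qquad\text{when }r=\frac{|z-x|}{|w-x|}\le1 .
\end{equation}

Fix $\kappa_0$ and put $a_0=2/\kappa_0$. A \emph{parameter} is a pair $p=(\alpha,\mu)\in\C\times L^\infty(\C)$, with norm $|p|=\max\{|\alpha|,\|\mu\|_\infty\}$. To it we associate $\kappa=\kappa_0e^{-\alpha}$, that is, $a=a_0e^\alpha$. We call $p$ \emph{real} if $\alpha\in\R$ and $\mu(\bar z)=\overline{\mu(z)}$. In that case $f^\mu$ preserves $\Half$.

\begin{definition}
A \emph{configuration} $\conf=(\x,\y,A)$ consists of distinct points $x_1,y_1,\dots,x_n,y_n$ of $\hat\R=\R\cup\{\infty\}$ and a compact set $A\subset\Half\cup\hat\R$ that contains none of them, such that $A\cup\hat\R$ is connected. For $\kappa\le4$, let $\gamma^j$ be independent $\sle$ curves from $x_j$ to $y_j$, and set
\[
Y=1\{\text{the curves are disjoint}\}\exp\Big\{\frac\cent2\sum_{j=2}^n\mathfrak m_j\Big\},
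\qquad
\tilde\Psi_\kappa(\conf)=\E\big[Y;\ \gamma^j\cap A=\emptyset\text{ for all }j\big].
\]
Here $\cent=(6-\kappa)(3\kappa-8)/2\kappa$, and $\mathfrak m_j$ is the Brownian loop measure of the loops in $\Half$ that meet at least $j$ of the curves. If $n=0$ we put $\tilde\Psi_\kappa=1$.
\end{definition}

For $n=1$ this is the probability that $\sle$ avoids $A$. For $A=\emptyset$ it is the normalized partition function of \cite{JL}. The probability that multiple $\sle$ avoids $A$ is the ratio $\tilde\Psi_\kappa(\x,\y,A)/\tilde\Psi_\kappa(\x,\y,\emptyset)$.

We use the following facts \cite{KL,Stat,JL}. The function $\tilde\Psi_\kappa$ is conformally invariant and takes values in $[0,1]$. Moreover, it can be computed by conditioning on $\gamma^1$. Suppose that $x_1=0$, $y_1=\infty$, and that $\gamma^1$ avoids $A$ and separates no pair $x_j,y_j$. Let $\conf^\pm$ be the parts of the configuration in the right and left components $D^\pm$ of $\Half\setminus\gamma^1$. Then the conditional expectation given $\gamma^1$ is
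\begin{equation}\label{cascade}
\Xi_\infty=\tilde\Psi_\kappa(\conf^+\text{ in }D^+)\,\tilde\Psi_\kappa(\conf^-\text{ in }D^-)\prod_{j=2}^nQ_j^b,
\end{equation}
where $Q_j\le1$ is the ratio of the boundary Poisson kernels between $x_j$ and $y_j$ in $D^\pm$ and in $\Half$. In all other cases $\Xi_\infty=0$.

To measure how degenerate a configuration is, let
\[
R(\conf)=\max_j\ \sup_{z,w}\left|\frac{(z-x_j)(w-y_j)}{(z-y_j)(w-x_j)}\right| .
\]
Here $z,w$ range over $A$ and the marked points other than $x_j,y_j$, and $R(\conf)=1$ if there are no such points.

\begin{theorem}\label{main1}
For every $\kappa_0\in(0,4)$ and every $n$ there exist $\epsilon,C$ with the following property. For every configuration $\conf$ with $n$ pairs, the function
\[
p\longmapsto\tilde\Psi_\kappa(f^\mu\conf)
\]
of a real parameter extends to a holomorphic function $H_\conf$ on $\{|p|<\epsilon\}$, and $|H_\conf|\le C\,R(\conf)^C$.
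\end{theorem}

To move the marked points, apply the theorem to the maps $z+\sum t_j\chi_j(z)$, where the $\chi_j$ are radial cutoffs around these points. The Beltrami coefficient is holomorphic in $(t_j)$. Hence $\tilde\Psi_\kappa(\x,\y,A)$ is jointly real analytic in $(\kappa,\x,\y)$. Note also that $\epsilon$ does not depend on $A$. Thus for each $n$ there is one complex neighborhood of $(0,4)$ on which the mass of every event in the algebra generated by the avoidance events is holomorphic. This defines multiple $\sle$ for complex $\kappa$ as a conformally invariant, finitely additive set function.

For the second theorem, let $\Omega\ne\C$ be a simply connected domain that contains $0$ and is symmetric about $\R$. Let $\psi$ be a conformal map of $\Omega$ onto $\strip=\{|\Im w|<\pi\}$ that is real and increasing on $\Omega\cap\R$. Let $\omega$ be the prime end corresponding to a point $x+i\pi$. If $\kappa>4$, then $\gamma$ leaves $\Omega$ at a finite time $T$, and $\Re\psi(\gamma(t))$ has a limit in $[-\infty,\infty]$ as $t\uparrow T$. Let $q_\kappa(\Omega,\omega)$ be the probability that this limit is less than $x$.

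\begin{theorem}\label{main2}
For every $\kappa_0\in(4,8)$ there exist $\epsilon,C$ such that, for all $\Omega$ and $\omega$, the function $p\mapsto q_\kappa(f^\mu\Omega,f^\mu\omega)$ of a real parameter extends holomorphically to $\{|p|<\epsilon\}$, and the extension is bounded by $C$.
\end{theorem}

Both theorems are proved by running the curve for a long time in the following clock. A \emph{barrier} is a nonempty closed set $E\subset\C\setminus\{0\}$, symmetric about $\R$, such that $E\cup\{\infty\}$ is connected. Let $T$ be the first time that a point of $E$ is swallowed. For $t<T$ put
\[
E_t=g_t(E),\qquad D_t=\dist(U_t,E_t),\qquad N_t=\int_0^t\frac{ds}{D_s^2},
\]
and let $\tau_m$ be the time at which $N_t=m$. By Lemma \ref{steps} below, $\tau_m<T$ for every $m$. We use two kinds of barrier.

\begin{itemize}
\item For $\kappa<4$, let $K^+,K^-$ be disjoint compact connected subsets of $\overline\Half$ such that $K^\pm\cap\R$ is a nonempty interval in $\pm(0,\infty)$. Let $E$ consist of $K^\pm$, their reflections, and the half-lines from these intervals to $\pm\infty$. Put
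\[
R=\frac{\max\{|z|:z\in K^+\cup K^-\}}{\min\{|z|:z\in K^+\cup K^-\}},
\qquad
\varrho_t=\max_\pm\frac{\diam g_t(K^\pm)}{\dist(U_t,g_t(K^\pm))}.
\]
\item For $4<\kappa<8$, let $E=\C\setminus\Omega$. Let $\Omega_t$ be the component of $\C\setminus E_t$ that contains $U_t$, and let $\psi_t:\Omega_t\to\strip$ be a map as above. Put $X_t=\Re\psi_t(g_t\omega)-\psi_t(U_t)$.
\end{itemize}

The first lemma says that the outcome is essentially decided by time $\tau_m$.

\begin{lemma}\label{decide}
For $\kappa$ in a compact subset of $(0,4)$ or of $(4,8)$, there exist $\delta,C$, independent of the barrier, such that the following hold for all $m$.
\begin{enumerate}
\item[(a)] If $\kappa<4$, then
\[
\Prob\{T=\infty,\ \varrho_t>e^{-\delta m}\text{ for some }t\ge\tau_m\}\le CR^Ce^{-\delta m}.
\]
\item[(b)] If $4<\kappa<8$, then
\[
\Prob\{|X_t|\le\delta m\text{ for some }t\in[\tau_m,T)\}\le Ce^{-\delta m},
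\]
and $q_\kappa(\Omega,\omega)=\Prob\{X_t\to+\infty\text{ as }t\uparrow T\}$.
\end{enumerate}
\end{lemma}

The second lemma is the coupling. In it $g_t$ is the flow of $SLE_{\kappa_0}$.

\begin{lemma}\label{couple}
For every $\kappa_0>0$ there exist $\epsilon,C$ such that the following holds for every barrier. For $|p|<\epsilon$ and $t<T$ there are adapted quasiconformal maps $F_t:\C\to\C$, with Beltrami coefficients $\mu_t$, and adapted complex processes $W_t,\sigma_t,M_t$. They satisfy $F_0=f^\mu$, $W_0=0$, and the following.
\begin{enumerate}
\item[(a)] $F_t(z),\mu_t,W_t,\sigma_t$ are holomorphic in $p$, and $\|\mu_t\|_\infty\le C|p|$. On each complex line $M_{\tau_m}$ has a version that is holomorphic in $p$, and $\E|M_{\tau_m}|^2\le e^{Cm}$.
\item[(b)] If $\tilde D_t=\dist(W_t,F_t(E_t))$, then
\[
C^{-1}|\sigma_t|D_t\le\tilde D_t\le C|\sigma_t|D_t,\qquad|W_t-F_t(U_t)|\le\tilde D_t/10 .
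\]
\item[(c)] Suppose $p$ is real. Then $F_t$ commutes with conjugation, $\sigma_t>0$, and $d\Q=M_{\tau_m}d\Prob$ is a probability measure on $\F_{\tau_m}$. Put $s(t)=\int_0^t\sigma_r^2\,dr$. Under $\Q$ we have $W_t=\tilde U_{s(t)}$ for $t\le\tau_m$, where $\tilde U$ is a standard Brownian motion whose increments after $s(\tau_m)$ are independent of $\F_{\tau_m}$. The $\sle$ flow $\tilde g$ driven by $\tilde U$ satisfies
\[
\tilde g_{s(t)}\circ f^\mu=F_t\circ g_t\quad\text{in a neighborhood of }E\cup\{\infty\},\qquad t\le\tau_m .
\]
\end{enumerate}
\end{lemma}

For real $p$, a tilde will denote a quantity for the flow $\tilde g$ and the barrier $f^\mu(E)$. Unless another time is indicated, it is evaluated at time $s(\tau_m)$. By (b) there is a constant $C_1$ with
\begin{equation}\label{clock}
m/C_1\le\tilde N\le C_1m .
\end{equation}

We also need a form of Bernstein's argument.

\begin{lemma}\label{bernstein}
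\begin{enumerate}
\item[(a)] Let $h$ be holomorphic on $\{|p|<\epsilon\}$ with $|h|\le L$, and suppose that $|h|\le l\le L$ at real points. Then $|h(p)|\le l\,(L/l)^{3|p|/\epsilon}$ for $|p|<\epsilon/4$.
\item[(b)] For $m\ge m_0$, let $h_m$ be holomorphic on $\{|p|<\epsilon\}$ with $|h_m|\le Le^{Cm}$, and suppose that $|h_m-u|\le Le^{-cm}$ at real points. Then $u$ has a holomorphic extension to $\{|p|<\epsilon'\}$ that is bounded by $C'L$. Here $\epsilon',C'$ depend only on $\epsilon,c,C,m_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $p=p_1+ip_2$ with $p_1,p_2$ real, so that $|p_j|\le|p|$. Consider $h(p_1+zp_2)$ on the upper half of the disk $|z|<\epsilon/(2|p|)$. The semicircle has harmonic measure at most $3|p|/\epsilon$ from $i$, and the two-constants theorem gives (a). For (b), apply (a) to $h_{m+1}-h_m$. If $\epsilon'$ is small, these differences are $O(Le^{-cm/2})$ on $\{|p|<\epsilon'\}$.
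\end{proof}

We now prove the theorems, beginning with the shorter argument.

\medskip
\noindent{\bf Case 1:} $4<\kappa_0<8$ (Theorem \ref{main2}).
\medskip

Put $h_m(p)=\E[M_{\tau_m};X_{\tau_m}>0]$. This is holomorphic and bounded by $e^{Cm}$. For real $p$ it equals $\Q\{X_{\tau_m}>0\}$.

Use the strip coordinates in which $U_{\tau_m}$ and $W_{\tau_m}$ are sent to $0$. In them $F_{\tau_m}$ becomes a symmetric quasiconformal self-map of $\strip$ with small dilatation that fixes the two ends. By Lemma \ref{couple} it moves $0$ a bounded distance and sends $X_{\tau_m}+i\pi$ to $\tilde X+i\pi$. The extremal distance between $(-\infty,0]$ and $[x,\infty)+i\pi$ increases from $0$ to $\infty$ with $x$, and it is quasi-invariant. Hence $X_{\tau_m}$ and $\tilde X$ have the same sign whenever $|\tilde X|\ge C$.

Apply Lemma \ref{decide}(b) to $\tilde g$ and use \eqref{clock}. Outside an event of probability $Ce^{-cm}$, we have $|\tilde X|\ge cm$ and the sign of $\tilde X$ never changes again. Therefore
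\[
|h_m(p)-q_\kappa(f^\mu\Omega,f^\mu\omega)|\le Ce^{-cm},
\]
and Lemma \ref{bernstein} proves Theorem \ref{main2}.

\medskip
\noindent{\bf Case 2:} $\kappa_0<4$ (Theorem \ref{main1}).
\medskip

We use induction on $n$, the case $n=0$ being trivial. A real M\"obius change of coordinates acts on $\mu$ by a linear isometry that preserves real parameters. So we may assume that $x_1=0$ and $y_1=\infty$. If $A$ is empty and $n=1$, there is nothing to prove. Otherwise we may assume that $A$ and the other marked points lie in $\{1\le|z|\le R\}$, where $R=R(\conf)$.

The set $A\cup[1,2R]\cup[-2R,-1]$ has at most two components. If it is connected, or if some pair $x_j,y_j$ has opposite signs, our function vanishes identically. Otherwise call the components $K^\pm$ and use the associated barrier. Then $\gamma^1$ avoids $A$ exactly when $T=\infty$, and $\conf^\pm$ is the part of $\conf$ in $K^\pm$.

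The logarithm of a cross-ratio of four points of $E_t$ has time derivative at most $4a/D_t^2$ in absolute value. Together with \eqref{qs}, this gives
\begin{equation}\label{Rgrowth}
R(g_t\conf^\pm)\le Re^{4aN_t},\qquad R(f^\mu\conf)\le CR^2 .
\end{equation}

The induction hypothesis yields a Lipschitz estimate. Let $\conf'$ have fewer than $n$ pairs and let $\alpha$ be real and small. Apply Lemma \ref{bernstein}(a) to $H_{\conf'}$ around the point $(\alpha,0)$, with $l=1$. It shows that $H_{\conf'}$ is bounded by a constant on a ball of radius $c/(1+\log R(\conf'))$. By Cauchy's estimate, for symmetric $\mu'$,
\begin{equation}\label{lip}
|\tilde\Psi_\kappa(f^{\mu'}\conf')-\tilde\Psi_\kappa(\conf')|\le C\,(1+\log R(\conf'))\,\|\mu'\|_\infty .
\end{equation}

For $\sle$ with $\kappa$ near $\kappa_0$ and for $t<T$, define the finite-time version of \eqref{cascade},
\[
\Xi_t=\tilde\Psi_\kappa(g_t\conf^+)\,\tilde\Psi_\kappa(g_t\conf^-)
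\exp\Big\{-ab\sum_{j=2}^n\int_0^t\Big(\frac1{Z_r(x_j)}-\frac1{Z_r(y_j)}\Big)^2dr\Big\}.
\]
By the Loewner equation, the exponential is the product of the $b$th powers of the Poisson kernel ratios at time $t$. We claim that at a stopping time $t<T$,
\begin{equation}\label{tail}
\big|\E[\Xi_\infty\mid\F_t]-\Xi_t\big|\le C\,(1+\log R+N_t)\,\varrho_t^{1/2}.
\end{equation}

To see this, translate $U_t$ to $0$. We may assume that $\varrho=\varrho_t$ is small. Choose a real point $x\in g_t(K^+)$, so that $g_t(K^+)\subset\overline{B(x,\varrho x)}$. By Lemma \ref{boundary} below, the rest of the curve avoids $B(x,\varrho^{1/2}x)$ except with probability $C\varrho^{1/2}$. When it does, let $g$ map its right component onto $\Half$ with $g(\infty)=\infty$, $g(x)=x$, $g'(x)=1$. By reflection $g$ is univalent in that disk, so $|g'-1|\le C\varrho^{1/2}$ on $B(x,2\varrho x)$.

It follows that the Poisson kernel ratios change by factors $1+O(\varrho^{1/2})$. Also, by a radial cutoff of $g(z)-z$, the map $g$ agrees on $g_t(K^+)$ with a symmetric quasiconformal map of the plane whose Beltrami coefficient is $O(\varrho^{1/2})$. The same holds on the left. Now \eqref{lip} and \eqref{Rgrowth} give \eqref{tail}.

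Return to the coupling, and write $\tau=\tau_m$ and $\zeta_t(z)=F_t(g_t(z))-W_t$. Set
\[
\Xi^p=H_{g_\tau\conf^+}(\alpha,\mu_\tau)\,H_{g_\tau\conf^-}(\alpha,\mu_\tau)
\exp\Big\{-ab\sum_{j=2}^n\int_0^\tau\Big(\frac{\sigma_t}{\zeta_t(x_j)}-\frac{\sigma_t}{\zeta_t(y_j)}\Big)^2dt\Big\}.
\]
On a ball whose radius depends only on $\kappa_0$ and $n$, this is holomorphic in $p$. By Lemma \ref{couple}(b) and \eqref{Rgrowth} it is bounded by $CR^Ce^{Cm}$. For real $p$ it equals $\tilde\Xi$. In particular its Taylor coefficients are measurable, so it is a random variable for all $p$. With $\delta$ from Lemma \ref{decide}, put
\[
\theta=\frac\delta{4C_1},\qquad G=\{\varrho_\tau\le e^{-\theta m}\},\qquad h_m(p)=\E[M_\tau\,\Xi^p;G].
\]
The event $G$ does not depend on $p$. Hence $h_m$ is holomorphic and bounded by $CR^Ce^{Cm}$.

Let $p$ be real and $m$ large. By \eqref{qs} and Lemma \ref{couple}(b), we have $\tilde\varrho\le Ce^{-\theta m/2}$ on $G$, and $\tilde\varrho\ge ce^{-2\theta m}>e^{-\delta m/C_1}$ on $G^c$. Since $\tilde\Psi_\kappa(f^\mu\conf)=\E_\Q[\tilde\Xi_\infty]$,
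\[
|\tilde\Psi_\kappa(f^\mu\conf)-h_m(p)|
\le\E_\Q\Big[\big|\E_\Q[\tilde\Xi_\infty\mid\F_\tau]-\tilde\Xi\big|;G\Big]+\Q\{G^c,\ \tilde T=\infty\}.
\]
We bound the first term by \eqref{tail} and the second by Lemma \ref{decide}(a), using \eqref{clock} in both. The sum is at most $CR^Ce^{-cm}$. Lemma \ref{bernstein} completes the induction and proves Theorem \ref{main1}.

\section{Estimate}\label{estsec}

Here we prove Lemma \ref{decide}. Constants are uniform in the barrier and for $\kappa$ in the given compact set. We start with two elementary facts.

\begin{lemma}\label{steps}
For every barrier, $N_t\to\infty$ as $t\uparrow T$. For each $B>0$ there exist $\lambda,C$ with
\[
\E\exp\Big\{\lambda\sup_{t\le\tau_B}|\log(D_t/D_0)|\Big\}\le C .
\]
\end{lemma}

\begin{proof}
Let $t_0=0$. Let $t_{k+1}$ be the first $t>t_k$ at which $|U_t-U_{t_k}|=D_{t_k}/4$ or $t-t_k=D_{t_k}^2/(16a)$. Points of $E_t$ move at speed at most $a/D_t$, so $D_t/D_{t_k}\in[1/2,2]$ on $[t_k,t_{k+1}]$. The ratios $(t_{k+1}-t_k)/D_{t_k}^2$ are independent, identically distributed and positive. On the $k$th step $N$ increases by at least a quarter of this ratio. So $N\to\infty$, and the number of steps before $\tau_B$ has an exponential tail.
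\end{proof}

The next lemma is a weak form of the usual boundary estimate. We include the proof because we need a constant that does not depend on $\kappa$.

\begin{lemma}\label{boundary}
If $\kappa\le4$ and $r<1/4$, then $\Prob\{\dist(\gamma,1)\le r\}\le Cr$.
\end{lemma}

\begin{proof}
Let $J_t=1-Z_t(1-2r)/Z_t(1+2r)$. By It\^o's formula, $J$ is a supermartingale when $a\ge1/2$, and $J_0\le4r$. Suppose that $\gamma$ first comes within distance $r$ of $1$ at time $t$. Every path in $\Half\setminus\gamma[0,t]$ from the boundary arc between $\gamma(t)$ and $1-2r$ to $[1+2r,\infty)$ meets the segment $[\gamma(t),1]$. It therefore has length at least $r$ in $B(1,2r)$. So the extremal distance between these two arcs is at least $1/2\pi$, which means that $J_t\ge c$. Optional stopping finishes the proof.
\end{proof}

For any barrier, $\Omega_t$ is simply connected, so we can define $\psi_t:\Omega_t\to\strip$ as before. By Koebe's estimates,
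\begin{equation}\label{koebe}
1\le D_t\,\psi_t'(U_t)\le4,\qquad|\psi_t''(U_t)|\le\psi_t'(U_t)^2 .
\end{equation}
The images of the hulls under $\psi_0$ form a Loewner chain in the strip. With a suitable choice of the additive constant in $\psi_t$, the standard change of coordinates \cite[Section 5]{LSW}, \cite{Zhan} reads
\begin{equation}\label{dipolar}
\p_t\psi_t(z)=\frac a2\,\psi_t'(U_t)^2\coth\frac{\psi_t(z)-\psi_t(U_t)}2-\frac{a\,\psi_t'(z)}{z-U_t}.
\end{equation}
The right-hand side is holomorphic at $U_t$, where it equals $-\frac{3a}2\psi_t''(U_t)$.

\begin{proof}[Proof of Lemma \ref{decide}(b)]
Use the time $S=\int\psi_t'(U_t)^2dt$, which lies between $N$ and $16N$. By \eqref{dipolar} and It\^o's formula,
\[
dX=\Big[\frac a2\tanh\frac X2+b\,\frac{\psi_t''(U_t)}{\psi_t'(U_t)^2}\Big]dS+dB_S
\]
for a standard Brownian motion $B$. The condition $4<\kappa<8$ is exactly $|b|<a/2$. So by \eqref{koebe} the drift is bounded, and outside a fixed interval it points away from $0$ with speed at least $c$. Comparing $|X|$ with a reflected diffusion that has such a drift gives the first claim. In particular $X_t\to\pm\infty$.

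Suppose that $\gamma$ exits strictly to the left of $\omega$, and look at it in the coordinate $\psi_0$. Along a sequence of record times, the tip is joined to the top of the strip by a vertical crosscut that shrinks to a point left of $\psi_0(\omega)$ or moves off to $-\infty$. Hence the extremal distance between the bottom boundary to the left of the tip and the top boundary to the right of $\omega$ tends to infinity. This forces $X_t\to+\infty$. In the same way, an exit strictly to the right gives $X_t\to-\infty$.

Finally, an exit at $\omega$ would make the processes $X$ for two prime ends on either side of $\omega$ tend to opposite infinities. Their difference grows at most like $e^{aS/4}$. If the two prime ends are close enough, it is still less than $1$ at time $\tau_m$. So this event has probability at most $Ce^{-\delta m}$ for every $m$, and hence probability zero.
\end{proof}

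For the rest of this section $\kappa<4$, that is, $a>1/2$. When the barrier lies close to the real line, $\log D_t$ tends to increase. When it does not, the curve has a chance of passing on the wrong side of one of its points. We combine the two effects in a single function.

For $z\in K^+\cap\Half$ let $\theta_t(z)=\arg Z_t(z)$, and for $z\in K^-\cap\Half$ let $\theta_t(z)=\pi-\arg Z_t(z)$. Put
\[
h(\theta)=\int_0^\theta e^u\sin^{4a-2}u\,du .
\]
Without the factor $e^u$ this would give Schramm's left passage martingale \cite{Perc}. With it, It\^o's formula gives
\begin{equation}\label{ito}
dh(\theta_t)=\frac{e^{\theta_t}\sin^{4a}\theta_t}{2|Z_t|^2}\,dt\pm\frac{e^{\theta_t}\sin^{4a-1}\theta_t}{|Z_t|}\,dU_t .
\end{equation}
Call a finite subset of $\Half$ \emph{separated} if its points are at mutual hyperbolic distance greater than $1$. By the Schwarz lemma, $g_t$ takes separated sets to separated sets. Let
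\[
V_t=\sup\sum_{z\in\Sigma}h(\theta_t(z)),
\]
where the supremum is over $\Sigma\subset(K^+\cup K^-)\cap\Half$ such that $g_t(\Sigma)$ is separated.

A sum over a separated set can be compared with an integral against hyperbolic area. Since $4a-3>-1$, this gives for every such $\Sigma$
\begin{equation}\label{noise}
\sum_{z\in\Sigma}\frac{\sin^{4a-1}\theta_t(z)}{|Z_t(z)|}
\le C\int_{D_t/2}^\infty\frac{dr}{r^2}\int_0^\pi\sin^{4a-3}\theta\,d\theta\le\frac C{D_t}.
\end{equation}
The same comparison and the bound $h(\theta)\le C\theta^{4a-1}$ show that $V_t<\infty$.

\begin{proposition}\label{drift}
There exist $B,L,\lambda>0$ such that $\Lambda_t=\log D_t+LV_t$ satisfies
\[
\E\exp\{-\lambda(\Lambda_{\tau_B}-\Lambda_0)\}\le e^{-\lambda/2}.
\]
\end{proposition}

\begin{proof}
Scale so that $D_0=1$. First consider a barrier that is an arc of $\hat\R$. Let $X^\pm_t$ be the distances from $U_t$ to its two ends, one of which may be infinite. These are Bessel processes. Fix $0<r<2a-1$. By It\^o's formula, $e^{cN_t}[(X_t^+)^{-r}+(X_t^-)^{-r}]$ is a supermartingale. Hence $\E D_{\tau_B}^{-r}\le2e^{-cB}$. By Jensen's inequality we can fix $B$ so that $\E\log D_{\tau_B}\ge2$ for all such arcs.

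We claim that there is $\epsilon_0>0$ such that $\E\log D_{\tau_B}\ge1$ whenever $E$ lies within spherical distance $\epsilon_0$ of $\hat\R$. If not, take counterexamples with $\epsilon_0\to0$. Along a subsequence the values of $\kappa$ converge, and the sets $E\cup\{\infty\}$ converge in the Hausdorff metric to an arc. Almost surely no point of this arc is ever swallowed. So the flows converge near the arc, uniformly on bounded time intervals. Then $D_{\tau_B}$ converges almost surely, and Lemma \ref{steps} gives convergence of $\E\log D_{\tau_B}$. This is a contradiction.

Now let $\Sigma$ attain $V_0$ up to an error $\epsilon$. Sum \eqref{ito} over $\Sigma$ and integrate up to $\tau_B$. This gives
\[
V_{\tau_B}-V_0\ge I+J-\epsilon,
\]
where $I$ is the stochastic integral and $J\ge0$ is the minimum of $1$ and the integrated drift. By \eqref{noise}, the quadratic variation of $I$ is at most $CB$.

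If $E$ is not within distance $\epsilon_0$ of $\hat\R$, it contains a point $z_*$ in a fixed compact subset of $\Half$. Adding $z_*$ if necessary, we may assume that $\Sigma$ has a point within hyperbolic distance $1$ of $z_*$. With probability at least $c$, the image of this point under $Z_t$ stays in a fixed compact subset of $\Half$ until a time $c\le\tau_B$. Hence $\E J\ge c$.

By Lemma \ref{steps}, $\E\log D_{\tau_B}\ge-C$ for every barrier. So we can fix $L$ such that $\log D_{\tau_B}+L(I+J)$ has mean at least $1$ in both situations. This random variable has a uniformly bounded exponential moment. A second-order Taylor expansion in $\lambda$, followed by $\epsilon\to0$, proves the proposition.
\end{proof}

\begin{proof}[Proof of Lemma \ref{decide}(a)]
Scale so that $D_0=1$. Consider a compact connected subset of $\overline\Half$ that meets $\R$. Its diameter is comparable to the limit of $y$ times its harmonic measure from $iy$, as $y\to\infty$ \cite[Section 3.4]{Book}. This limit decreases under the flow, so
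\begin{equation}\label{diam}
\diam g_t(K^\pm)\le CR,\qquad\varrho_t\le CR/D_t .
\end{equation}

This has two consequences. First, if $D_t\ge C_2R$ with $C_2$ large, then $\theta_t\le CR/D_t$ on both sets. Comparison with hyperbolic area then gives $V_t\le C(R/D_t)^{4a-1}\le C$. Second, for real $x\in K^\pm$ the process $|Z_t(x)|$ is a transient Bessel process. So $D_t\to\infty$ on $\{T=\infty\}$, and $V_t$ is eventually bounded on that event.

Write $\Lambda_{(j)},D_{(j)},V_{(j)}$ for the values at time $\tau_{jB}$. Proposition \ref{drift} and the Markov property give $\E e^{-\lambda\Lambda_{(j)}}\le e^{-\lambda j/2}$. Combine this with Lemma \ref{steps}. Outside an event of probability $Ce^{-cj_0}$, for all $j\ge j_0$ we have $\Lambda_{(j)}>j/4$, and $\log D_t$ oscillates by at most $j/100$ on $[\tau_{jB},\tau_{(j+1)B}]$.

Take $j_0\ge C\log(2R)$ with $C$ large, and suppose that $\log D_{(j)}<j/8$ for some $j\ge j_0$. If we had $\log D_{(j+1)}\ge(j+1)/8$, then $V_{(j+1)}\le C$, and so
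\[
\Lambda_{(j+1)}\le j/8+j/100+C<(j+1)/4,
\]
which is false. By induction $\log D_{(i)}<i/8$ for all $i\ge j$. Then $V_{(i)}\to\infty$, which excludes $T=\infty$.

Thus on $\{T=\infty\}$, outside the exceptional event, $\log D_t\ge j_0/10$ for all $t\ge\tau_{j_0B}$. Take $j_0=\lfloor m/B\rfloor$ and use \eqref{diam}. If $m\le C\log(2R)$, the claimed bound is trivial because of the factor $CR^C$.
\end{proof}

\section{Proof of Lemma \ref{couple}}\label{couplesec}

We use the theorem of Ahlfors and Bers \cite{AB} in the following form. There is $k_1\in(0,1/11)$ such that, for each disk, $\mu\mapsto f^\mu$ is a bounded holomorphic map from $\{\|\mu\|_\infty<k_1\}$ to the Sobolev space $W^{1,4}$ of that disk. It is also continuous when $\mu$ converges locally in measure within this ball. In particular $f^\mu-{\rm id}=O(\|\mu\|_\infty)$, both in $W^{1,4}$ and uniformly on the disk. The derivative of $f=f^\mu$ in a compactly supported direction $s$ is
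\begin{equation}\label{variation}
\dot f(z)=\frac1\pi\int\frac{s(\xi)\,f_\xi(\xi)^2}{f(z)-f(\xi)}\,dA(\xi)+\text{an affine function of }f(z).
\end{equation}

Call a function of $\mu$ and of finitely many complex variables \emph{regular} if it is bounded, holomorphic, continuous under local convergence of $\mu$ in measure, and equivariant under reflection in $\R$. Fix a smooth radial function $\eta\ge0$ supported in the unit disk, with $\eta(0)>0$ and integral $1$. Put $\eta_r(z)=r^{-2}\eta(z/r)$. Until $\rho$ is fixed below, all constants are universal.

The first lemma shows that a simple pole can be produced by a bounded change of the Beltrami coefficient that vanishes on $\R$.

\begin{lemma}\label{kernel}
There exist $k_0\in(0,k_1)$ and $C$ such that the following holds for $\|\mu\|_\infty<k_0$, $f=f^\mu$ and $|w|<1/20$. There is a continuous function $\Gamma_w$, supported in $\{|z|\le1/2\}$ and regular in $(\mu,w)$ in the supremum norm, such that $|\Gamma_w(z)|\le C|\Im z|$ and
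\[
\int\Gamma_w\,f_z^2\,q(f)\,dA=q(w)
\]
for every $q$ holomorphic near $f(\{|z|\le1/2\})$.
\end{lemma}

\begin{proof}
For $|z|<1/2$ put $r=r(z)=(1/2-|z|)/10$ and $\ell_z=(f(z+r)-f(z))/r$. By \eqref{qs}, $|\ell_z|^{-2}\le C/r$. Define
\[
\varphi_z(\xi)=\begin{cases}\eta_r(\xi-z),&|\Im z|>2r,\\(\xi-\bar\xi)\,\bar\p\eta_r(\xi-z),&|\Im z|\le2r.\end{cases}
\]
In both cases $\int\varphi_zq\,dA=q(z)$ for holomorphic $q$; in the second case this follows by integrating by parts. Also $|\varphi_z|\le Cr^{-2}$ and $|\varphi_z(\xi)|\le Cr^{-3}|\Im\xi|$.

Let $\chi_z(\xi)=\chi((\xi-z)/r)$, where $\chi$ is a smooth radial cutoff equal to $1$ on $B(0,2)$ and supported in $B(0,3)$. Apply the Cauchy-Pompeiu formula to $q\cdot(\chi_z\circ f^{-1})$ and change variables. For $\zeta\in f(B(z,2r))$ we get
\[
q(\zeta)=\int K_z(\xi,\zeta)\,q(f(\xi))\,dA(\xi),\qquad
K_z(\xi,\zeta)=\frac{f_\xi\,\bar\p\chi_z-f_{\bar\xi}\,\p\chi_z}{\pi\,(\zeta-f(\xi))}.
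\]
It follows that
\begin{equation}\label{onestep}
q(f(z))=\ell_z^{-2}\int\varphi_z\,f_\xi^2\,q(f)\,dA+\int e_z\,q(f)\,dA,
\end{equation}
where
\[
e_z(\xi)=K_z(\xi,f(z))-\ell_z^{-2}\int\varphi_z(\xi')\,f_\xi(\xi')^2\,K_z(\xi,f(\xi'))\,dA(\xi').
\]
Rescale $B(z,r)$ to the unit disk. Then $f$ becomes the normalized solution for $\mu(z+r\,\cdot)$. So on a fixed small ball, $e_z$ is a holomorphic function of $\mu$ with values in $L^1$, bounded uniformly in $z$. It vanishes at $\mu=0$ by the reproducing property of $\varphi_z$. By the Schwarz lemma, $\|e_z\|_1\le C\|\mu\|_\infty$. Moreover $e_z$ is supported in $B(z,3r)$, where $r(\xi)\ge r/2$.

Let $\mathcal X$ be the space of functions on $B(0,1/2)$ with the norm $\int|h|\,r^{-4}dA$. Define
\[
\mathcal Rh=\int h(z)\,e_z\,dA(z),\qquad\mathcal Sh=\int h(z)\,\ell_z^{-2}\varphi_z\,dA(z).
\]
If $k_0$ is small, $\mathcal R$ has norm at most $1/2$ on $\mathcal X$. The function $\mathcal Sh$ is continuous, and $|\mathcal Sh(\xi)|\le C\|h\|_{\mathcal X}|\Im\xi|$. By \eqref{onestep},
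\[
\int h\,q(f)\,dA=\int(\mathcal Sh)\,f_\xi^2\,q(f)\,dA+\int(\mathcal Rh)\,q(f)\,dA .
\]
Take $k_0$ so small that $|f-{\rm id}|<1/40$ on the closed unit disk. Then $K_0(\cdot,w)$ is bounded in $\mathcal X$, and we set $\Gamma_w=\mathcal S(1-\mathcal R)^{-1}K_0(\cdot,w)$. Regularity passes through each of these formulas by dominated convergence.
\end{proof}

Next we choose the position and the speed of the new driving function, in normalized coordinates. Let $\rho$ be small, and suppose that $\|\mu\|_\infty<k_0$, $|\alpha|<k_0$, $|y|<\rho$ and $u\in[-\rho^2,\rho^2]$. Put
\[
\ell=\frac{f(\rho)}\rho,\qquad S(u)=\int\eta_\rho(z-u)\,(f_z^2-f_{\bar z}^2)\,dA(z).
\]
The Ahlfors-Bers theorem at scale $\rho$ gives $S(0)=\ell^2(1+O(\|\mu\|_\infty))$. After decreasing $k_0$, we can therefore define $\sigma$ by
\[
e^\alpha\sigma^2=S(0),\qquad|\sigma/\ell-1|<1/2 .
\]
Set
\begin{align}
w&=\int\eta_\rho\,f\,dA+\sigma\,(u+y),\label{wdef}\\
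\nu&=\pi e^\alpha\sigma^2\,\Gamma_w-\pi\int\eta_\rho(z-u)\,(f_z^2-f_{\bar z}^2)\,\Gamma_{f(z)}\,dA(z).\label{nudef}
\end{align}
These are regular in $(\mu,\alpha,y)$ and continuous in $u$. At $(\mu,\alpha,y)=0$ we have $\sigma=1$ and $w=u$, and $\nu=0$ by the mean value property. By Lemma \ref{kernel},
\begin{equation}\label{pole}
\frac1\pi\int\big[\nu+\pi\eta_\rho(\cdot-u)(1-\mu^2)\big]f_z^2\,q(f)\,dA=e^\alpha\sigma^2q(w).
\end{equation}

The reason for this choice of $\sigma$ is that it makes $\nu$ small. By \eqref{qs}, $|\ell|\le C\rho^{-1/6}$. Working at scale $\rho$, we see that $|w|$, and $|f(z)|$ for $|z|\le2\rho$, are at most $C\rho|\ell|$. We also see that
\[
\int\eta_\rho(z-u)|\nabla f|^2dA\le C|\ell|^2,\qquad|S(u)-S(0)|\le C\rho|\ell|^2 .
\]
By Cauchy's estimate, $|\Gamma_w(z)-\Gamma_{w'}(z)|\le C|w-w'|\,|\Im z|$ for $w,w'$ near $0$. Inserting these bounds in \eqref{nudef},
\begin{equation}\label{nusmall}
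|\nu(z)|\le C\rho\,(|\ell|^3+|\ell|^2)\,|\Im z|\le C\rho^{1/2}\,|\Im z| .
\end{equation}

We will use these formulas around a center $O_t$ that follows $U_t$ but is differentiable in $t$. Put
\[
d_t=\dist(O_t,E_t),\qquad l_t=\frac{2\rho^2d_t}\pi,\qquad\Theta_t=\frac{U_t-O_t}{l_t},
\]
and define $O_t$ by the ordinary differential equation $\dot O_t=4\tan\Theta_t/l_t$ with $O_0=0$. As long as $|\Theta_t|<\pi/2$, we have
\begin{equation}\label{follow}
|U_t-O_t|\le\rho^2d_t,\qquad|D_t/d_t-1|\le\rho^2,\qquad|\dot d_t|\le|\dot O_t|+2a_0/d_t .
\end{equation}
If $\rho\le1/4$, It\^o's formula gives
\[
d(-\log\cos\Theta_t)\le\frac{\tan\Theta_t}{l_t}\,dU_t+\frac{1+a_0^2-3\tan^2\Theta_t}{l_t^2}\,dt .
\]
Hence
\[
\frac1{\cos\Theta_t}\exp\Big\{\int_0^t\frac{2\tan^2\Theta_s-1-a_0^2}{l_s^2}\,ds\Big\}
\]
is a supermartingale. Therefore $|\Theta_t|<\pi/2$ for all $t<T$, and
\begin{equation}\label{energy}
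\E\exp\Big\{\frac18\int_0^{\tau_m}\dot O_t^2\,dt\Big\}\le e^{C(\rho,\kappa_0)m}.
\end{equation}

We smooth the Loewner vector field near its pole by putting
\[
v_t(z)=a_0\int\frac{\eta_{\rho d_t}(\xi-U_t)}{z-\xi}\,dA(\xi).
\]
Then $\bar\p v_t=\pi a_0\,\eta_{\rho d_t}(\cdot-U_t)$. Also $v_t(z)=a_0\chi/(z-U_t)$, where $\chi$ is the integral of $\eta_{\rho d_t}$ over the disk of radius $|z-U_t|$ about $0$. In particular $\chi=1$ when $|z-U_t|\ge\rho d_t$. Let $\hat g_t$ be the flow of $v_t$. It is a diffeomorphism of $\C$ that commutes with conjugation and agrees with $g_t$ on $E$, and it maps $\Omega_0$ onto $\Omega_t$.

The next lemma bounds the total change \eqref{nusmall} that can be made along one trajectory. This is where we use that $E\cup\{\infty\}$ is connected.

\begin{lemma}\label{budget}
There is a universal $C$ such that, for all small $\rho$ and every trajectory $z_t=\hat g_t(z)$,
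\[
a_0\int_0^T1\{|z_t-O_t|\le d_t/2\}\,\frac{|\Im z_t|}{d_t^3}\,dt\le C .
\]
\end{lemma}

\begin{proof}
We may assume that $z\in\Omega_0\cap\Half$. Then $\Im\psi_t(z_t)\in(0,\pi)$. It is enough to show that this quantity never increases, and that its derivative is at most $-ca_0\Im z_t/d_t^3$ when $|z_t-O_t|\le d_t/2$. The derivative is $\Im[\p_t\psi_t+v_t\psi_t'](z_t)$. Write $Z=z_t-U_t$.

Suppose first that $|Z|\ge\rho d_t$. By \eqref{dipolar}, the derivative equals
\[
-\frac{a_0}2\,\psi_t'(U_t)^2\,\frac{\sin\Im\zeta}{\cosh\Re\zeta-\cos\Im\zeta}<0,
\qquad\zeta=\psi_t(z_t)-\psi_t(U_t).
\]
If also $|z_t-O_t|\le d_t/2$, then by \eqref{koebe} and the distortion theorem $\zeta$ lies in a fixed compact subset of $\strip$, and $\Im\zeta\ge c\Im Z/d_t$. This gives the required bound.

Suppose now that $|Z|<\rho d_t$. The functions $a_0^{-1}\p_t\psi_t(z)$ and $(\psi_t'(z)-\psi_t'(U_t))/(z-U_t)$ are holomorphic, real on $\R$, and $O(d_t^{-2})$ on $B(U_t,d_t/2)$. So their imaginary parts at $z_t$ are $O(\Im Z/d_t^3)$. Since $\chi\ge c|Z|^2/(\rho d_t)^2$, the derivative is at most
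\[
a_0\Im Z\,\Big[\frac C{d_t^3}-\frac{\chi\,\psi_t'(U_t)}{|Z|^2}\Big]
\le a_0\,\frac{\Im Z}{d_t^3}\,\Big[C-\frac c{\rho^2}\Big].
\]
This suffices when $\rho$ is small.
\end{proof}

We now fix $\rho$ so small that the statements above hold and that $\rho^{1/2}$ times the constants of \eqref{nusmall} and Lemma \ref{budget} is less than $k_0/2$. From here on, constants may depend on $\kappa_0$.

\medskip
\noindent{\bf The Beltrami coefficient.}
Given $\mu_t$, let $\sigma^*_t,w^*_t,\nu^*_t$ be the quantities $\sigma,w,\nu$ computed from the coefficient $\mu_t(O_t+d_t\,\cdot)$ and from $u=(U_t-O_t)/d_t$. The number $y$ does not depend on $t$, and we choose it so that $w^*_0=0$. Since $|\int\eta_\rho f\,dA|\le C\|\mu\|_\infty\rho|\ell|$, this $y$ is holomorphic in $p$ and vanishes at $p=0$, and $|y|<\rho$ for small $|p|$. Put $\nu_t(O_t+d_tz)=a_0d_t^{-2}\nu_t^*(z)$.

We define $\mu_t$ by the following equation for $\lambda_t=\mu_t\circ\hat g_t$:
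\begin{equation}\label{ode}
\p_t\lambda_t=2i\,\Im(\p v_t\circ\hat g_t)\,\lambda_t+\nu_t\circ\hat g_t,\qquad\lambda_0=\mu .
\end{equation}
By regularity, the right-hand side is continuous in $t$ with values in $L^\infty$. It is holomorphic and locally bounded in $(\lambda,p)$ for $\|\lambda\|_\infty<k_0$. So \eqref{ode} has a unique local solution, which is adapted and holomorphic in $p$.

The first term in \eqref{ode} does not change $|\lambda_t(z)|$. By \eqref{nusmall} and Lemma \ref{budget},
\[
\|\lambda_t\|_\infty\le\|\mu\|_\infty+k_0/2 .
\]
Hence for small $|p|$ the solution exists for all $t<T$. It vanishes at $p=0$, so the Schwarz lemma gives $\|\mu_t\|_\infty\le C|p|$.

\medskip
\noindent{\bf The maps.}
Let $\hat\mu_t$ be the Beltrami coefficient of $f^{\mu_t}\circ\hat g_t$. We take
\[
\Phi_t=P_t+Q_tf^{\hat\mu_t},\qquad F_t=\Phi_t\circ\hat g_t^{-1},
\]
with numbers $P_t,Q_t$ to be chosen, where $P_0=0$ and $Q_0=1$. Then $F_t$ has Beltrami coefficient $\mu_t$.

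Fix $t$. By the composition formula for Beltrami coefficients and \eqref{ode}, the coefficient of $\Phi_{t+h}\circ\hat g_t^{-1}$ is $\mu_t+hs_t+o(h)$ in $L^\infty$, where
\[
s_t=\nu_t+\bar\p v_t-\mu_t^2\,\overline{\bar\p v_t}=\nu_t+\pi a_0\,\eta_{\rho d_t}(\cdot-U_t)\,(1-\mu_t^2).
\]
Put
\[
\mathcal V_t(\zeta)=\frac1\pi\int\frac{s_t\,(\p F_t)^2}{\zeta-F_t}\,dA .
\]
By \eqref{variation},
\[
\p_t\Phi_t=\mathcal V_t(\Phi_t)+\dot P_t-Q_tA_t+(\dot Q_t-Q_tB_t)\,f^{\hat\mu_t}.
\]
Here $A_t,B_t$ come from the normalization of $f^{\hat\mu_t}$ at $0$ and $1$. They are continuous in $t$, holomorphic in $p$, and independent of $P,Q$. We let $\dot P=QA$ and $\dot Q=QB$, so that $\p_t\Phi_t=\mathcal V_t(\Phi_t)$.

Now undo the normalization by setting
\[
L_t=\frac{F_t(O_t+d_t)-F_t(O_t)}{d_t},\qquad\sigma_t=L_t\sigma_t^*,\qquad W_t=F_t(O_t)+L_td_tw_t^* .
\]
Then $W_0=0$. In normalized coordinates, $E_t$ is at distance $1$ from the origin, the map is within $1/40$ of the identity on the unit disk, and $|w_t^*|+|f(u)|\le C\rho^{5/6}$. Also $|\sigma_t^*|\asymp1$. As $\rho$ is small, this proves part (b).

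Apply \eqref{pole} to the Cauchy kernel $q$. It gives $\mathcal V_t(F_t(z))=a\sigma_t^2/(F_t(z)-W_t)$ whenever $|z-O_t|>d_t/2$. Hence
\begin{equation}\label{flow}
\p_t\big[F_t(g_t(z))\big]=\frac{a\,\sigma_t^2}{F_t(g_t(z))-W_t}
\end{equation}
as long as the trajectory of $z$ stays at distance more than $d_t/2$ from $O_t$. On a compact subinterval of $[0,T)$, this holds for all $z$ in a neighborhood of $E\cup\{\infty\}$.

\medskip
\noindent{\bf The change of measure.}
By construction,
\[
W_t=H_t+\sigma_t\,(U_t-O_t+yd_t),
\]
where
\[
H_t=\int\eta_{\rho d_t}(z-O_t)\,F_t\,dA,\qquad
e^\alpha\sigma_t^2=\int\eta_{\rho d_t}(z-O_t)\,\big[(\p F_t)^2-(\bar\p F_t)^2\big]\,dA .
\]
In these integrals, change variables by the smooth flow $\hat g$. The derivative of $\Phi_{t+h}\circ\hat g_t^{-1}$ at $h=0$ is $\mathcal V_t\circ F_t$. Since $\|s_t\|_\infty\le Cd_t^{-2}$, this derivative has $W^{1,4}$ norm at most $Cd_t^{-2}$ on the unit disk in normalized coordinates. The normalized field $v_t$ is $O(d_t^{-2})$ in $C^1$. Using \eqref{follow}, we conclude that $H_t$ and $\sigma_t$ are locally Lipschitz in $t$, with
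\[
|\dot H_t|+d_t|\dot\sigma_t|\le C|\sigma_t|\,(|\dot O_t|+1/d_t).
\]
Consequently $dW_t=\sigma_t\,(dU_t+\beta_t\,dt)$, where
\[
\beta_t=\frac{\dot H_t+\dot\sigma_t\,(U_t-O_t+yd_t)}{\sigma_t}-\dot O_t+y\,\dot d_t .
\]
For almost every $t$ this is holomorphic in $p$ and is $O(|\dot O_t|+1/d_t)$. At $p=0$ we have $F_t={\rm id}$ and $W=U$, so $\beta=0$. By the Schwarz lemma,
\begin{equation}\label{beta}
|\beta_t|\le C|p|\,(|\dot O_t|+1/d_t).
\end{equation}

Define
\[
M_t=\exp\Big\{-\int_0^t\beta_s\,dU_s-\frac12\int_0^t\beta_s^2\,ds\Big\}.
\]
The Cauchy-Schwarz inequality, \eqref{beta} and \eqref{energy} show that for small $|p|$ and every stopping time $\tau\le\tau_m$,
\[
\E|M_\tau|^2\le\Big(\E\exp\Big\{10\int_0^{\tau_m}|\beta_s|^2ds\Big\}\Big)^{1/2}\le e^{Cm}.
\]
In particular $M_{t\wedge\tau_m}$ is a uniformly integrable martingale. By the It\^o isometry, the stochastic integral is holomorphic in $p$ with values in $L^2$. Its power series on a complex line provides a holomorphic version. This proves part (a).

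If $p$ is real, every step of the construction commutes with conjugation. So $W$ and $\beta$ are real and $\sigma>0$. By Girsanov's theorem, $U_t+\int_0^t\beta_s\,ds$ is a $\Q$-Brownian motion up to time $\tau_m$. Hence $W$ is a Brownian motion run with the clock $s(t)$, and we continue it independently after $s(\tau_m)$. In this clock, \eqref{flow} is the Loewner equation for $\sle$ with initial value $f^\mu(z)$. This proves part (c). \qed

\end{document}
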